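\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\bx}[2]{\node[draw,fill=white,inner sep=0pt,minimum width=7mm,minimum height=6.5mm] at (#1,0) {$#2$};}
\newcommand{\tlbx}[2]{\node[draw,fill=white,inner sep=0pt,minimum width=#2,minimum height=5mm] at (#1,1.3) {\scriptsize $\sum TL$};}

\begin{document}

\title[GJS subfactors of Kac algebras: a short proof]{A short identification of the Guionnet-Jones-Shlyakhtenko factors of a finite-dimensional Kac algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kodiyalam and Sunder that the
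Guionnet-Jones-Shlyakhtenko subfactor of an $n$-dimensional Kac algebra is of
the form $LF(2n\sqrt{n}-2n+1) \subseteq LF(2\sqrt{n}-1)$. The proof rests on
the rotation by one click and a count of dimensions.
\end{abstract}

\maketitle

Guionnet, Jones and Shlyakhtenko (GJS) associate in \cite{GnnJnsShl2010} a tower
$M_0 \subseteq M_1 \subseteq M_2 \subseteq \cdots$ of $II_1$-factors to any
subfactor planar algebra $P$ of modulus $\delta>1$. When $P$ is the planar
algebra of a Kac algebra of dimension $n>1$, Kodiyalam and Sunder prove in
\cite{KdySnd2009} that $M_0 \cong LF(2n\sqrt{n}-2n+1)$ and
$M_1 \cong LF(2\sqrt{n}-1)$, where $LF(r)$ denotes the interpolated free group
factor of \cite{Dyk1994} and \cite{Rdl1994}. This note gives a simpler proof,
in which the Kac algebra enters only through its modulus $\sqrt{n}$ and the
formula $\dim P_m = n^{m-1}$.

The proof in \cite{KdySnd2009} analyses $M_1$ by means of matrix coefficients and
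$R$-cyclic matrices, and then, separately, $M_2$ by means of a crossed product
and a second computation of free cumulants. The later proofs in
\cite{GnnJnsShl2011} and \cite{KdySnd2011} (see also \cite{BsuKdySnd2011}) cover
all planar algebras of finite depth, and go through the principal graph and
amalgamated free products. None of these tools is needed here. Rotation by one
click turns the product $ab$ of one GJS algebra into the product $aXb$ of another,
for a fixed element $X$. This reduces the moments of $M_2$ to a textbook formula,
and it exhibits $M_1$ and $M_0$ as corners by the map
$a \mapsto X^{1/2}aX^{1/2}$. So only one free product has to be evaluated.

Both intermediate statements have precedents, although we prove them from scratch.
That $M_2$ is the free product of $P_2$ and the algebra of $X$ is due to
\cite{KdySnd2009}, from where we also take the device of removing interval classes
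one at a time and the appeal to Dykema's theorem \cite{Dyk1993}. That $M_{k+1}$
compresses to the $M_k$ of the dual planar algebra is implicit in
\cite{GnnJnsShl2011}, where both are corners of one semifinite factor. A related
description of algebras generated by free Poisson families, by corners of free
products, is in \cite{Yng2025}.

The necessary background on the GJS construction, on Kac algebras and on free
probability occupies \S 1, \S 2 and \S 3 respectively. We identify $M_2$ in \S 4,
descend to $M_1$ and $M_0$ in \S 5, and read off the parameters in \S 6.

\section{The Guionnet-Jones-Shlyakhtenko construction}

Let $P$ be a subfactor planar algebra of modulus $\delta>1$, as in \cite{Jns1999}.
In particular, closed diagrams of either shading are scalars and depend only on
their isotopy class on the sphere. We write $P_m$ for the space of boxes with $2m$
strings and unshaded $*$-region, and $\tr$ for its normalised trace. Reversing all
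shadings gives the dual subfactor planar algebra $\Pb$, which has the same modulus
and has dual $P$. For $m \geq 1$, moving the $*$ past one string is a linear
bijection of $P_m$ onto $\Pb_m$.

For $k \geq 0$ let $Gr_k(P) = \oplus_{t \geq 0} P_{k+t}$. An element of $P_{k+t}$
is said to have degree $t$, and is drawn with $k$ strings on the left, $k$ on the
right and $2t$ on top, with the $*$ at the top left corner. The structure maps are
as follows (see Figure \ref{fig:gjs}, where thick lines are cables).
\begin{itemize}
\item The product $ab$ is formed by placing $a$ to the left of $b$ and joining the
adjacent side strings.
\item The adjoint $a^\dagger$ is the mirror image of $a$ in a vertical line, formed
using the $*$-structure of $P$.
\item $Tr_k(a)$ is formed by joining the left strings to the right strings beneath
the box, and summing over all Temperley-Lieb diagrams that cap off the top strings.
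We put $\tau_k = \delta^{-k}Tr_k$.
\item The inclusion $Gr_k(P) \subseteq Gr_{k+1}(P)$ adds a horizontal string beneath
the box. It carries $\tau_k$ to $\tau_{k+1}$.
\end{itemize}
The part of degree $0$ is the $*$-algebra $P_k$, on which $\tau_k = \tr$.

\begin{figure}[!htb]
\begin{tikzpicture}[scale=.8]
\begin{scope}
\draw[very thick] (-1.1,0)--(1.1,0) (0,0)--(0,1.1);
\bx{0}{a}
\node at (-.6,.55) {$*$};
\node[below] at (-.85,0) {\scriptsize $k$};
\node[below] at (.85,0) {\scriptsize $k$};
\node[right] at (0,.85) {\scriptsize $2t$};
\node at (0,-1.3) {$a$};
\end{scope}
\begin{scope}[xshift=3.7cm]
\draw[very thick] (-1.1,0)--(2.6,0) (0,0)--(0,1.1) (1.5,0)--(1.5,1.1);
\bx{0}{a}
\bx{1.5}{b}
\node at (.75,-1.3) {$ab$};
\end{scope}
\begin{scope}[xshift=8.9cm]
\draw[very thick,rounded corners] (-1.1,0) rectangle (1.1,-.75);
\draw[very thick] (0,0)--(0,1.2);
\bx{0}{a}
\tlbx{0}{13mm}
\node at (0,-1.3) {$Tr_k(a)$};
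\end{scope}
\end{tikzpicture}
\caption{The product and trace of $Gr_k(P)$}
\label{fig:gjs}
\end{figure}

\begin{theorem}[\cite{GnnJnsShl2010}]
Each $\tau_k$ is a faithful positive trace, and $Gr_k(P)$ acts by bounded operators
in the associated GNS representation, where it generates a $II_1$-factor
$M_k = M_k(P)$. The planar algebra of $M_0 \subseteq M_1$ is $P$. \qed
\end{theorem}

We will identify $M_k$ by the following standard observation.

\begin{lemma}\label{transport}
Let $N$ be a von Neumann algebra with a faithful normal tracial state. A unital
trace-preserving $*$-homomorphism $Gr_k(P) \rightarrow N$ with weakly dense image
extends to an isomorphism of $M_k(P)$ onto $N$.
\end{lemma}

\begin{proof}
It induces a unitary between the two $L^2$-spaces that intertwines the left
multiplications.
\end{proof}

\section{What is needed about Kac algebras}

Let $H$ be a Kac algebra of finite dimension $n>1$. By Theorem 5.1 of
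\cite{KdyLndSnd2003}, its planar algebra $P = P(H)$ is that of the fixed point
subfactor for an outer action of $H$ on the hyperfinite $II_1$-factor. This
subfactor is irreducible, of depth two and of index $n$, and so
\begin{equation}\tag{D}\label{D}
\delta^2 = n > 1 \quad \text{and} \quad \dim P_m = n^{m-1} \ \text{ for all } m \geq 1.
\end{equation}
From here on, $P$ is any subfactor planar algebra satisfying (\ref{D}). Since
$\dim \Pb_m = \dim P_m$, the dual $\Pb$ satisfies (\ref{D}) too. In particular
$P_1$ and $\Pb_1$ consist of scalars. We recall why (\ref{D}) determines the trace
on $P_2$.

\begin{lemma}\label{regular}
Write $P_2 = \oplus_j M_{d_j}(\C)$. The identity of the $j^{th}$ summand has trace
$d_j^2/n$.
\end{lemma}

\begin{proof}
The Jones projection $e \in P_3$ has trace $1/n$ and, as $P_1 = \C$, satisfies
$ebe = \tr(b)e$ for $b \in P_2$. If $u_1,\dots,u_n$ is an orthonormal basis of
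$P_2$, the $u_ieu_i^*$ are therefore $n$ mutually orthogonal projections of trace
$1/n$, and so have sum $1$. Hence
$\tr(b) = \sum_i \tr(eu_i^*bu_ie) = \frac{1}{n}\sum_i \tr(u_i^*bu_i)$. Thus $\tr$ is
the normalised trace of the left regular representation of $P_2$, in which the
$j^{th}$ summand occupies $d_j^2$ dimensions.
\end{proof}

\section{What is needed from free probability}

We refer to \cite{NcaSpc2006} and \cite{VclDykNca1992} for free products, and quote
three results. Let $NC(t)$ be the set of non-crossing partitions of $\{1,\dots,t\}$.
For $\sigma \in NC(t)$ and a functional $\varphi$, let $|\sigma|$ be the number of
classes of $\sigma$, and let $\varphi_\sigma(b_1,\dots,b_t)$ be the product of
$\varphi(b_{i_1}\cdots b_{i_s})$ over its classes $\{i_1<\cdots<i_s\}$.

Let $\mu$ be the free Poisson distribution whose $m^{th}$ free cumulant is
$\delta^{m-1}$.

\begin{proposition}[Proposition 12.11 and Theorem 14.4 of \cite{NcaSpc2006}]\label{poisson}
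\ 
\begin{itemize}
\item[(1)] The measure $\mu$ has an atom of mass $1-\delta^{-1}$ at $0$. The rest of
it is absolutely continuous, with support $[(\sqrt{\delta}-1)^2,(\sqrt{\delta}+1)^2]$.
\item[(2)] If $x$ has distribution $\mu$ and is free from $\{b_1,\dots,b_t\}$ with
respect to $\varphi$, then
\[
\varphi(xb_1xb_2\cdots xb_t) = \sum_{\sigma \in NC(t)} \delta^{|\sigma|-1}\,
\varphi_\sigma(b_1,\dots,b_t).
\]
\end{itemize}
\end{proposition}

In the reference, the sum in (2) is written as
$\sum_{\pi} \kappa_\pi(x,\dots,x)\,\varphi_{K(\pi)}(b_1,\dots,b_t)$, where $K$ is the
Kreweras complement. This is the same, because $K$ is a bijection of $NC(t)$ and
$\kappa_\pi(x,\dots,x) = \delta^{t-|\pi|} = \delta^{|K(\pi)|-1}$.

\begin{proposition}[Case of Theorem 4.6 of \cite{Dyk1993}]\label{dykema}
Let $A = \C \oplus L\Z$, with a trace giving the summands the weights $1-\alpha$ and
$\alpha$, where $0<\alpha<1$. Let $B = \oplus_j M_{d_j}(\C)$ be of finite dimension
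at least $2$, with a trace giving the summands the weights $\beta_j>0$. If
$\beta_j/d_j^2 \leq \alpha$ for all $j$, then
\[
A * B \cong LF\Big(2 - (1-\alpha)^2 - \sum_j \beta_j^2/d_j^2\Big).
\]
\end{proposition}

For a $II_1$-factor $M$ and $0<\alpha \leq 1$, let $M_\alpha$ denote the corner of $M$
by a projection of trace $\alpha$.

\begin{proposition}[Theorem 2.4 of \cite{Dyk1994}; also \cite{Rdl1994}]\label{compress}
For $s>0$, we have $LF(1+s)_\alpha \cong LF(1+s/\alpha^2)$.
\end{proposition}

\section{Identification of $M_2$}

Let $X \in Gr_1(P)$ be the element of degree $1$ consisting of a string from the left
side to the top and a string from the right side to the top. It is self-adjoint, and
we write $X$ also for its image in $Gr_2(P)$. This section proves the following.

\begin{theorem}\label{main2}
If $P$ satisfies (\ref{D}), then $X$ has distribution $\mu$ and
\[
M_2(P) \cong LF\big(1+2(\delta-1)\delta^{-2}\big).
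\]
\end{theorem}

We will compute the joint moments of $X$ and $P_2$, and then see by counting dimensions
that they generate $Gr_2(P)$. The basic tool, both here and in \S 5, is the map
\[
\rho : Gr_{k+1}(P) \rightarrow Gr_k(\Pb)
\]
which bends the uppermost string on each side of a box up to the top; see Figure
\ref{fig:rho}. The top left corner of the new box lies one string further round than
that of the old, so $\rho$ is simply the rotation by one click,
$P_m \rightarrow \Pb_m$, for each $m \geq k+1$. It is therefore a linear bijection onto
the span of the elements of positive degree, and
\begin{equation}\label{split}
Gr_k(\Pb) = \Pb_k \oplus \rho(Gr_{k+1}(P)).
\end{equation}

\begin{figure}[!htb]
\begin{tikzpicture}[scale=.8]
\begin{scope}
\draw[very thick] (-.8,-.2)--(.8,-.2);
\draw[rounded corners] (-.8,.2)--(-.25,.2)--(-.25,1.1);
\draw[rounded corners] (.8,.2)--(.25,.2)--(.25,1.1);
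\node[below] at (0,-.2) {\scriptsize $k$};
\node at (0,-1.6) {$X$};
\end{scope}
\begin{scope}[xshift=3cm]
\draw[very thick] (-1.2,-.2)--(1.2,-.2) (0,0)--(0,1.1);
\draw[rounded corners] (-.8,1.1)--(-.8,.2)--(.8,.2)--(.8,1.1);
\bx{0}{a}
\node[below] at (-.9,-.2) {\scriptsize $k$};
\node[below] at (.9,-.2) {\scriptsize $k$};
\node at (0,-1.6) {$\rho(a)$};
\end{scope}
\begin{scope}[xshift=6.6cm]
\draw[very thick,rounded corners] (-1.1,-.2) rectangle (1.1,-.8);
\draw[very thick] (0,0)--(0,1.2);
\draw[rounded corners] (-.8,1.2)--(-.8,.2)--(.8,.2)--(.8,1.2);
\bx{0}{a}
\tlbx{0}{17mm}
\node at (0,-1.6) {$Tr_k(\rho(a))$};
\end{scope}
\begin{scope}[xshift=11cm]
\draw[very thick,rounded corners] (-1.1,-.2) rectangle (1.1,-.8);
\draw[very thick] (0,0)--(0,1.2);
\draw[rounded corners] (-.8,1.2)--(-.8,.2)--(1.4,.2)--(1.4,-1.05)--(-1.9,-1.05)--(-1.9,.2)--(-1.3,.2)--(-1.3,1.2);
\bx{0}{a}
\tlbx{-.65}{17mm}
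\node at (-.2,-1.6) {$Tr_{k+1}(Xa)$};
\end{scope}
\end{tikzpicture}
\caption{The element $X$, the map $\rho$, and two equal traces}
\label{fig:rho}
\end{figure}

\begin{lemma}\label{rotation}
For $k \in \{0,1\}$ and $a,b \in Gr_{k+1}(P)$,
\[
\rho(a)\rho(b) = \rho(aXb), \qquad \rho(a)^\dagger = \rho(a^\dagger), \qquad
\tau_k(\rho(a)) = \delta\,\tau_{k+1}(Xa).
\]
\end{lemma}

\begin{proof}
In both $\rho(a)\rho(b)$ and $\rho(aXb)$, the boxes $a$ and $b$ are joined by their
lower $k$ side strings, while the uppermost side strings of each go to the top. This
gives the first identity. The second holds because the bending is symmetric between
left and right.

For the third, let $a$ have degree $t$, and close its lower $k$ side strings beneath
it. On the sphere, the region outside the box and these strings is a disc, on whose
boundary the other $2t+2$ strings of $a$ end. Each of $Tr_k(\rho(a))$ and
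$Tr_{k+1}(Xa)$ is the sum over all Temperley-Lieb diagrams in this disc; the two
pictures in Figure \ref{fig:rho} differ only in the point from which the $2t+2$ ends
are listed. So they are equal, and the factor $\delta$ comes from the normalisations.
\end{proof}

\begin{proposition}\label{moments}
For $t \geq 1$ and $b_1,\dots,b_t \in P_2 \subseteq Gr_2(P)$,
\[
\tau_2(Xb_1Xb_2\cdots Xb_t) = \sum_{\sigma \in NC(t)} \delta^{|\sigma|-1}
\tr_\sigma(b_1,\dots,b_t).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{rotation}, the left side is $\delta^{-2}Tr_1(\rho(b_1)\cdots\rho(b_t))$.
In this trace the boxes $b_i$ are threaded on one closed string, and each sends a left
and a right string to the top. The Temperley-Lieb diagrams on these $2t$ strings are
indexed by $\sigma \in NC(t)$ in the usual way: a class $\{i_1<\cdots<i_s\}$ joins the
right string of $b_{i_j}$ to the left string of $b_{i_{j+1}}$ for $j<s$, and the right
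string of $b_{i_s}$ to the left string of $b_{i_1}$. Figure \ref{fig:term} shows an
example.

\begin{figure}[!htb]
\begin{tikzpicture}[scale=.8]
\draw[rounded corners] (-1.1,-.2) rectangle (7.1,-.8);
\draw[rounded corners] (1.25,.2) rectangle (4.75,.75);
\draw[rounded corners] (-.8,.2)--(.8,.2)--(.8,1.1)--(5.2,1.1)--(5.2,.2)--(6.8,.2)--(6.8,1.45)--(-.8,1.45)--cycle;
\bx{0}{b_1}
\bx{2}{b_2}
\bx{4}{b_3}
\bx{6}{b_4}
\end{tikzpicture}
\caption{The term for $\{\{1,4\},\{2,3\}\}$, equal to
$\delta^3\tr(b_1b_4)\tr(b_2b_3)$}
\label{fig:term}
\end{figure}

Some class of $\sigma$ is an interval $\{i,\dots,j\}$. Its boxes form the product
$b = b_i\cdots b_j \in P_2$, with the upper string closed over the top. Since
$\Pb_1 = \C$, this is a multiple of a single horizontal string, and closing that string
shows the multiple to be $\delta\tr(b)$. Removing the class leaves the diagram of the
same kind for the remaining boxes. When all classes have been removed, a single loop is
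left. The $\sigma$-term of $Tr_1$ is thus
$\delta^{|\sigma|+1}\tr_\sigma(b_1,\dots,b_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $(F,\varphi)$ be the von Neumann algebraic free product of $(L^\infty(\mu),\mu)$ and
$(P_2,\tr)$, so that $\varphi$ is a faithful trace. Let $x \in L^\infty(\mu)$ be the
identity function. As $\mu$ has compact infinite support, $x$ and $P_2$ generate a
weakly dense $*$-subalgebra $F_0$ of $F$ which is the algebraic free product
$\C[x] * P_2$. Grade it by the number of occurrences of $x$. Its part of degree $t$ is
spanned by the words $b_0xb_1\cdots xb_t$ and is a copy of $P_2^{\otimes(t+1)}$, of
dimension $n^{t+1}$.

Let $\Phi : F_0 \rightarrow Gr_2(P)$ be the graded $*$-homomorphism that is the identity
on $P_2$ and takes $x$ to $X$. Then $\tau_2 \circ \Phi = \varphi$. This is clear in
degree $0$. In positive degree, traciality lets us assume that $b_0=1$, and then
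Propositions \ref{poisson}(2) and \ref{moments} give the same value. In particular $X$
has distribution $\mu$.

Since $\varphi$ is faithful, $\Phi$ is injective. The part of degree $t$ of $Gr_2(P)$ is
$P_{t+2}$, which also has dimension $n^{t+1}$, so $\Phi$ is bijective. Lemma
\ref{transport}, applied to $\Phi^{-1}$, gives $M_2(P) \cong F$.

By Proposition \ref{poisson}(1), $L^\infty(\mu)$ is the algebra $A$ of Proposition
\ref{dykema} with $\alpha = \delta^{-1}$. By Lemma \ref{regular}, the weights of $P_2$
satisfy $\beta_j/d_j^2 = \delta^{-2} \leq \alpha$, and hence
$\sum_j \beta_j^2/d_j^2 = \delta^{-2}$. So $F \cong LF(r)$ with
$r = 2-(1-\delta^{-1})^2-\delta^{-2} = 1+2(\delta-1)\delta^{-2}$.
\end{proof}

\section{Descent to $M_1$ and $M_0$}

One argument now serves for both of the lower factors.

\begin{theorem}\label{descent}
If $P$ satisfies (\ref{D}) and $k \in \{0,1\}$, then
$M_k(\Pb) \cong M_{k+1}(P)_{1/\delta}$.
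\end{theorem}

\begin{proof}
Put $M = M_{k+1}(P)$. By Theorem \ref{main2} and the compatibility of $\tau_1$ with
$\tau_2$, the element $X \in M$ has distribution $\mu$. Proposition \ref{poisson}(1)
then shows that $X$ is positive, that its support projection $q$ has trace $\delta^{-1}$,
and that $y = X^{1/2}$ is invertible in $qMq$.

Since $\Pb_k = \C$, the decomposition (\ref{split}) allows us to define a linear map
\[
\theta : Gr_k(\Pb) \rightarrow qMq, \qquad
\theta(\lambda 1 + \rho(a)) = \lambda q + yay \quad (\lambda \in \C,\ a \in Gr_{k+1}(P)).
\]
As $(yay)(yby) = y(aXb)y$, the first two identities of Lemma \ref{rotation} say that
$\theta$ is a unital $*$-homomorphism. The normalised trace of $qMq$ is
$\delta\tau_{k+1}$, and $\delta\tau_{k+1}(yay) = \delta\tau_{k+1}(Xa)$, so the third
identity says that $\theta$ preserves the trace. Its image contains
$y\,Gr_{k+1}(P)\,y$, which is weakly dense in $yMy = qMq$. Now apply Lemma
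\ref{transport}.
\end{proof}

\section{Conclusion}

\begin{theorem}\label{main}
Let $H$ be a Kac algebra of finite dimension $n>1$, and let $M_0 \subseteq M_1$ be the
GJS subfactor of $P(H)$. Then $M_0 \cong LF(2n\sqrt{n}-2n+1)$ and
$M_1 \cong LF(2\sqrt{n}-1)$.
\end{theorem}

\begin{proof}
Both $P = P(H)$ and $\Pb$ satisfy (\ref{D}), with $\delta = \sqrt{n}$. By Theorem
\ref{main2}, both $M_2(P)$ and $M_2(\Pb)$ are isomorphic to
$LF(1+2(\delta-1)\delta^{-2})$. Theorem \ref{descent} with $k=1$ and Proposition
\ref{compress} show that both $M_1(P)$ and $M_1(\Pb)$ are isomorphic to
$LF(1+2(\delta-1)) = LF(2\sqrt{n}-1)$. The same two results with $k=0$ give
\[
M_0(P) \cong M_1(\Pb)_{1/\delta} \cong LF\big(1+2\delta^2(\delta-1)\big)
= LF(2n\sqrt{n}-2n+1). \qedhere
\]
\end{proof}

\begin{remark}
The recent preprint \cite{OAI2026} asserts that the factors $LF(r)$ are all isomorphic.
This would make the values of the parameters in Theorem \ref{main} immaterial, though it
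does not by itself show that $M_0$ and $M_1$ belong to this family. The proof above makes
no use of it.
\end{remark}

\begin{thebibliography}{GnnJnsShl2011}

\bibitem[BsuKdySnd2011]{BsuKdySnd2011}
M. Basu, V. Kodiyalam and V. S. Sunder, \emph{From graphs to free products},
arXiv:1102.4413.

\bibitem[Dyk1993]{Dyk1993}
K. Dykema, \emph{Free products of hyperfinite von Neumann algebras and free dimension},
Duke Math. J. 69 (1993), 97--119.

\bibitem[Dyk1994]{Dyk1994}
K. Dykema, \emph{Interpolated free group factors}, Pacific J. Math. 163 (1994), 123--135.

\bibitem[GnnJnsShl2010]{GnnJnsShl2010}
A. Guionnet, V. F. R. Jones and D. Shlyakhtenko, \emph{Random matrices, free probability,
planar algebras and subfactors}, in Quanta of Maths, Clay Math. Proc. 11 (2010),
201--239; arXiv:0712.2904.

\bibitem[GnnJnsShl2011]{GnnJnsShl2011}
A. Guionnet, V. F. R. Jones and D. Shlyakhtenko, \emph{A semi-finite algebra associated
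to a subfactor planar algebra}, J. Funct. Anal. 261 (2011), 1345--1360; arXiv:0911.4728.

\bibitem[Jns1999]{Jns1999}
V. F. R. Jones, \emph{Planar algebras, I}, arXiv:math/9909027.

\bibitem[KdyLndSnd2003]{KdyLndSnd2003}
V. Kodiyalam, Z. Landau and V. S. Sunder, \emph{The planar algebra associated to a Kac
algebra}, Proc. Indian Acad. Sci. Math. Sci. 113 (2003), 15--51.

\bibitem[KdySnd2009]{KdySnd2009}
V. Kodiyalam and V. S. Sunder, \emph{Guionnet-Jones-Shlyakhtenko subfactors associated to
finite-dimensional Kac algebras}, J. Funct. Anal. 257 (2009), 3930--3948; arXiv:0901.3180.

\bibitem[KdySnd2011]{KdySnd2011}
V. Kodiyalam and V. S. Sunder, \emph{On the Guionnet-Jones-Shlyakhtenko construction for
graphs}, J. Funct. Anal. 260 (2011), 2635--2673; arXiv:0911.2047.

\bibitem[NcaSpc2006]{NcaSpc2006}
A. Nica and R. Speicher, \emph{Lectures on the combinatorics of free probability}, London
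Math. Soc. Lecture Note Series 335, Cambridge University Press, 2006.

\bibitem[OAI2026]{OAI2026}
OpenAI, \emph{An isomorphism of the free group factors}, preprint, September 2026,
github.com/openai/math.

\bibitem[Rdl1994]{Rdl1994}
F. R\u{a}dulescu, \emph{Random matrices, amalgamated free products and subfactors of the
von Neumann algebra of a free group, of noninteger index}, Invent. Math. 115 (1994),
347--389.

\bibitem[VclDykNca1992]{VclDykNca1992}
D. Voiculescu, K. Dykema and A. Nica, \emph{Free random variables}, CRM Monograph Series 1,
Amer. Math. Soc., 1992.

\bibitem[Yng2025]{Yng2025}
Z. Yang, \emph{On von Neumann algebras generated by free Poisson random weights},
arXiv:2504.03087.

\end{thebibliography}

\end{document}
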